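\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{ques}[subsection]{Question}
\newtheorem*{introdef}{Definition \ref{def:system}}
\newtheorem*{introA}{Theorem \ref{thm:exist}}
\newtheorem*{introB}{Theorem \ref{thm:vamos}}
\newtheorem*{introC}{Theorem \ref{thm:single}}
\newtheorem*{introD}{Theorems \ref{thm:joints} and \ref{thm:manyjoints}}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Matroids without Newton--Okounkov bodies}
\author{Claude}
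\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eur asked whether the volume polynomial of every matroid comes from a theory of Newton--Okounkov bodies. We show that such a theory exists in rank at most three, and that it fails in every higher rank. The V\'amos matroid has three nef divisors whose intersection numbers violate a classical consequence of the Brunn--Minkowski inequality. We also show that Newton--Okounkov bodies on a matroid imply the joints theorem, and we construct matroids of rank four that violate it by an arbitrarily large factor.
\end{abstract}

\maketitle

\section{Introduction}

On a projective variety, the self-intersection number of a nef divisor is the volume of its Newton--Okounkov body \cite{LM09,KK12}, and the Khovanskii--Teissier inequalities follow from the Brunn--Minkowski inequality. Adiprasito, Huh and Katz \cite{AHK18} proved the same inequalities in the Chow ring $A^\bullet(M)$ of an arbitrary matroid $M$ of rank $d+1$, where no variety is available. Eur computed the volume polynomial $D\mapsto \deg(D^d)$ and asked whether it too measures convex bodies \cite[\S1 and \S5]{Eur20}. Is there a theory of Newton--Okounkov bodies for all matroids, and perhaps for all tropical varieties? We show that there is not.

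The question needs a precise form, because by \cite{AHK18} the dilates of a fixed simplex by $\deg(D^d)^{1/d}$ are already superadditive in $D$ and have the right volume. What distinguishes a Newton--Okounkov body is that it is built along a divisor $Y$. Its first coordinate is the order of vanishing along $Y$, so cutting the body of $D$ at height $s$ gives the body of $D-sY$. We keep this property and forget the rest of the flag.

\begin{introdef}
A \textbf{Newton--Okounkov system} on $M$ consists of a closed convex cone $\Delta_F\subset A^1(M)\times \RR_{\ge0}\times\RR^{d-1}$ with bounded fibers $\Delta_F(D)$, for each nonempty proper flat $F$, such that:
\begin{itemize}
\item[(V)] $d!\Vol\Delta_F(D)$ does not depend on $F$, and it equals $\deg(D^d)$ when $D$ is ample;
\item[(S)] $\Delta_F(D)\cap\{y_1\ge s\}=\Delta_F(D-sx_F)+se_1$ for all $D$ and all $s\ge0$.
\end{itemize}
\end{introdef}

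These are the basic properties established by Lazarsfeld and Musta\c{t}\u{a}. They can be met by some matroids that are realizable over no field, such as the non-Pappus matroid.

\begin{introA}
Every realizable matroid, and every matroid of rank two or three, has a Newton--Okounkov system.
\end{introA}

Our main result is that this stops in rank four.

\begin{introB}
A matroid that has the V\'amos matroid $V_8$ as a restriction has no Newton--Okounkov system.
\end{introB}

Such matroids exist in every rank at least four. Their Bergman fans are smooth tropical varieties, so the same conclusion holds for tropical varieties in every dimension at least three.

One might hope to save the theory by treating one flag at a time, or by assigning bodies only to nef divisors. The next theorem makes both concessions, for a flag that starts with a general member of a nef linear system.

\begin{introC}
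There are nef divisors $A,B,Q$ on $V_8$ with
\[
\deg(B^3)=\deg(B^2A)=\deg(BA^2)=6,\qquad \deg(BQ^2)=5<6=\deg(AQ^2).
\]
No superadditive family of convex bodies, indexed by the nef divisors on $V_8$, has the correct volumes and satisfies (S) along $A$.
\end{introC}

For convex bodies in $\RR^3$, the three equalities would force a translate of $A$ to lie in $B$, by theorems of Favard and Bol \cite[\S7.6]{Sch14}. The last inequality would then be impossible.

The defect for $V_8$ is small, but in general it is unbounded. Regard the elements of a matroid of rank four as planes in a $3$-space, its flats of rank two as lines, and its flats of rank three as points. A joint is a point on three lines that are not coplanar (Definition \ref{def:joint}).

\begin{introD}
If a simple matroid of rank four has a Newton--Okounkov system, then any $L$ of its lines have at most $L^{3/2}$ joints. There are simple matroids of rank four in which $L$ lines have $L^{2-o(1)}$ joints.
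\end{introD}

Thus Newton--Okounkov bodies carry the polynomial method with them, which the Hodge theory of matroids does not.

\begin{rem}
The volume polynomial of a matroid does measure non-convex polytopal complexes \cite{NR23,NOR}, and big and nef divisors on general matroids are studied in \cite{Che25}. Obstructions to algebraic models of Bergman fans were found by Yu \cite{Yu17} and by Draisma and Rinc\'on \cite{DR21}. Our axioms involve no ideals or fields, so those results do not apply. Lorentzian polynomials that are not volume polynomials were already known; see \cite{Huh26}. The point of Theorem \ref{thm:single} is that its cubic comes from a matroid.

Several ideas below are adapted from earlier work. The geometry behind Theorem \ref{thm:vamos} is that of the lemma of Ingleton and Main \cite{IM75}. Estimating a volume by integrating its slices goes back to Diskant; see \cite[\S7.2]{Sch14} and, for divisors, \cite{BFJ09}. The construction in rank three follows \cite[\S6]{LM09}, with the Zariski decomposition obtained as in \cite{Bau09}. The joints theorem is due to Guth and Katz \cite{GK10}, and a proof that uses high orders of vanishing is in \cite{YZ23}. Guth and Suk \cite{GS15} used the Ruzsa--Szemer\'edi construction to show that the joints theorem fails for matroids whose elements are the points. Our example applies their idea in the dual setting, where the elements are planes.
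\end{rem}

Our results leave the following open. The second inequality is proved for varieties in \cite{JL23} by means of Newton--Okounkov bodies.

\begin{ques}
For a single flat $F$, is there always a cone $\Delta_F$ that satisfies (S) and has the correct volumes on the ample cone? Do nef divisors on every matroid satisfy the reverse Khovanskii--Teissier inequality $\binom dk\deg(A^kB^{d-k})\deg(B^kC^{d-k})\ge\deg(B^d)\deg(A^kC^{d-k})$?
\end{ques}

\subsection*{Structure of the paper}
In \S2 we recall divisors on matroids and the classical Newton--Okounkov bodies. In \S3 we define systems and prove the existence theorem. In \S4 we derive estimates valid in every system. These are applied to the V\'amos matroid in \S5 and to joints in \S6.

\subsection*{Notations}
Matroids are loopless and Chow rings have real coefficients. We write $(D_1\cdots D_d)$ for the degree of a product of divisors. We put $t_+=\max(t,0)$, and $[P]$ is $1$ or $0$ according as the statement $P$ is true or false. The empty set has volume zero.

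\section{Preliminaries}

\subsection*{Divisors on matroids}
Let $M$ be a matroid of rank $d+1$ on $E$. Its \textbf{Chow ring} $A^\bullet(M)$ has a generator $x_F$ for each nonempty proper flat $F$. The relations say that $x_Fx_G=0$ for incomparable flats, and that $\alpha:=\sum_{F\ni i}x_F$ does not depend on $i\in E$. The degree map sends the monomial of each maximal chain to $1$, and the ring satisfies Poincar\'e duality \cite[Theorem 6.19]{AHK18}. A \textbf{divisor} is an element of $A^1(M)$. It is \textbf{effective} if it is a nonnegative combination of the $x_F$.

For a real function $m$ on the flats with $m(\emptyset)=0$, put
\[
D(m):=m(E)\alpha-\sum_{F\ne\emptyset,E}m(F)x_F .
\]
Every divisor has this form. We have $D(m)=0$ exactly when $m$ is a \textbf{weight}, that is, $m(F)=\sum_{i\in F}w_i$ for some $w\in\RR^E$. For a nonempty $I\subseteq E$, let $h_I$ be the divisor of the function $F\mapsto[I\subseteq F]$. The $h_I$ span $A^1(M)$.

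\begin{defn}\label{def:nef}
The divisor $D(m)$ is \textbf{nef} if for all flats $F\subset G$ there is a weight $w$ such that
\[
w(H)-w(F)\ge m(H)-m(F)\quad\text{for all flats }F\subseteq H\subseteq G,
\]
with equality for $H=G$. A divisor is \textbf{ample} if it lies in the interior of the nef cone. It is \textbf{submodular} if it is $D(m)$ for the restriction $m$ of a supermodular function on $2^E$.
\end{defn}

Nefness is convexity on the Bergman fan in the sense of \cite[\S4]{AHK18}. Submodular divisors are the combinatorially nef divisors of \cite{Eur20}. They are nef by the greedy algorithm, and they include the $h_I$, so both cones have nonempty interior. If $m_0$ defines a nef divisor on a restriction $M|E_0$, then $F\mapsto m_0(F\cap E_0)$ defines a nef divisor on $M$, since weights extend by zero.

\begin{lem}\label{lem:positive}
Nef divisors are effective. If $N_1,\dots,N_{d-1}$ are nef, then $(N_1\cdots N_{d-1}x_F)\ge0$ for every $F$. If $N$ is ample, then $(N^{d-1}x_F)>0$.
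\end{lem}

\begin{proof}
Let $D(m)$ be nef and fix a chain of nonempty proper flats, possibly empty. Gluing the weights of its successive intervals, we can write $D(m)=\sum_H(w(H)-m(H))x_H$, where the coefficient vanishes on the chain and is nonnegative at every $H$ comparable with the whole chain. So a nef divisor times the monomial of a chain is a nonnegative combination of monomials of chains. This proves the first two claims.

If $N$ is ample, then $N-\epsilon N_i$ is nef for small $\epsilon>0$. Hence $(N^{d-1}x_F)=0$ would make every $(N_1\cdots N_{d-1}x_F)$ vanish. As nef divisors span $A^1(M)$, this is impossible for an $x_F$ that divides a monomial of degree $1$.
\end{proof}

We compute degrees with two known formulas.

\begin{prop}[{\cite[Theorem 5.2.4]{BES24}}]\label{prop:DHR}
The degree $(h_{I_1}\cdots h_{I_d})$ is $1$ if $\rk\bigcup_{j\in J}I_j>|J|$ for every nonempty $J\subseteq\{1,\dots,d\}$, and is $0$ otherwise.
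\end{prop}

\begin{prop}[{\cite[\S2]{BHMPW22}}]\label{prop:split}
For a nonempty proper flat $F$ there is a ring homomorphism $A^\bullet(M)\to A^\bullet(M|F)\otimes A^\bullet(M/F)$ that sends $D(m)$ to $D(m')\otimes1+1\otimes D(m'')$. Here $m'(G)=m(G)$ for $G\subseteq F$, and $m''(G\setminus F)=m(G)-m(F)$ for $G\supseteq F$. For $\xi\in A^{d-1}(M)$, the degree of $x_F\xi$ equals the degree of the image of $\xi$.
\end{prop}

\subsection*{Newton--Okounkov bodies}
Let $X$ be a smooth projective variety of dimension $d$, and let $Y_1\supset\dots\supset Y_d$ be a flag of subvarieties that are smooth at the point $Y_d$. Successive orders of vanishing along the flag attach a vector $\nu(\sigma)\in\mathbb Z_{\ge 0}^d$ to each nonzero section $\sigma$ of a line bundle. The pairs $(D,\nu(\sigma))$, for sections $\sigma$ of $\mathcal O(D)$, generate a closed convex cone in $N^1(X)_\RR\times\RR^d$ with bounded fibers. The fiber over $D$ has volume $\vol_X(D)/d!$ \cite[Theorems A and B]{LM09}, and $\vol_X(D)=(D^d)$ when $D$ is nef.

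Each section is a power of the equation of $Y_1$ times a section with $\nu_1=0$. Hence the cone is the sum of its face $\{y_1=0\}$ and the ray through $(Y_1,e_1)$.

\section{Newton--Okounkov systems}

\begin{defn}\label{def:system}
Let $M$ have rank $d+1\ge2$. A \textbf{Newton--Okounkov system} on $M$ assigns to each nonempty proper flat $F$ a closed convex cone $\Delta_F\subset A^1(M)\times\RR_{\ge0}\times\RR^{d-1}$ with bounded fibers $\Delta_F(D)\subset\RR^d$, subject to the following conditions.
\begin{itemize}
\item[(V)] The number $\vol(D):=d!\Vol\Delta_F(D)$ does not depend on $F$, and $\vol(N)=(N^d)$ for every ample $N$.
\item[(S)] $\Delta_F(D)\cap\{y_1\ge s\}=\Delta_F(D-sx_F)+se_1$ for all $D$ and all $s\ge0$.
\end{itemize}
In a \textbf{weak} system, $\vol(N)=(N^d)$ is required only in the interior of the cone of submodular divisors.
\end{defn}

\begin{thm}\label{thm:exist}
Every realizable matroid, and every matroid of rank two or three, has a Newton--Okounkov system.
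\end{thm}

\begin{proof}
Suppose that $M$ is realizable, and let $X$ be the wonderful compactification of a realization. Then $A^1(M)=N^1(X)_\RR$, and the $x_F$ are the classes of the boundary divisors \cite{FY04}. A nef divisor on $M$ is nef on $X$. Indeed, given a curve, apply the first paragraph of the proof of Lemma \ref{lem:positive} to the chain of the smallest stratum containing it. Now take for $\Delta_F$ the cone of any flag that starts with the boundary divisor $x_F$.

In rank two take $\Delta_F(D)=[0,\deg D]$. From now on let $M$ have rank three.

The class $\alpha$ and the $x_H$ with $\rk H=2$ form a basis of $A^1(M)$, in which the intersection form is $\operatorname{diag}(1,-1,\dots,-1)$. Distinct $x_H$ meet nonnegatively, and $(\alpha x_H)\ge0$. Define closed convex cones
\[
\mathcal P:=\{P: (P^2)\ge0,\ (P\alpha)\ge0\},\qquad
\mathcal N:=\{P\in\mathcal P:(Px_H)\ge0\text{ for all }H\}.
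\]
Nef divisors lie in $\mathcal N$. For a vector $n=(n_H)\ge0$ write $x(n)=\sum n_Hx_H$, and let $\mathcal E$ be the set of all sums $P+x(n)$ with $P\in\mathcal N$. An ample divisor is positive on $\mathcal P\setminus\{0\}$ and on each $x_H$. So the map $(P,n)\mapsto P+x(n)$ is proper, and $\mathcal E$ is closed.

\emph{Step 1: $\mathcal E$ contains the interior of $\mathcal P$.}
Let $D$ lie in that interior. The set of $n\ge0$ for which $P=D-x(n)$ lies in $\mathcal P$ and $(P^2)\ge(D^2)$ is compact. Choose an element that maximizes $\sum n_H$. If $(Px_H)<0$ for some $H$, we could increase $n_H$. Thus $P\in\mathcal N$.

\emph{Step 2: Zariski decomposition.}
For $D\in\mathcal E$, the set of $n\ge0$ with $D-x(n)\in\mathcal N$ is compact. We claim that it is closed under coordinatewise minimum. Let $n,n'$ give $P,P'\in\mathcal N$, and let their minimum give $P''$. Then $P''=P+x(u)=P'+x(u')$, where $u,u'\ge0$ have disjoint supports. It follows that $(P''x_H)\ge0$ for every $H$ and that $(P''\alpha)\ge0$. Moreover $(P''^2)\ge(P''P)\ge(P^2)\ge0$, which proves the claim.

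So the set has a least element $n(D)$. Put $P(D)=D-x(n(D))$. If $(P(D)x_H)>0$, then $P(D)+\epsilon x_H\in\mathcal N$ for small $\epsilon>0$. Therefore
\begin{equation}\label{eq:orth}
n_H(D)\,(P(D)x_H)=0\quad\text{for every }H.
\end{equation}

\emph{Step 3: the bodies.}
Given $F$, choose a nonempty proper flat $G\ne F$ comparable with $F$, and set
\[
\Delta_F:=\big\{\big(P+x(n),\,(n_F,\,n_G+y)\big): P\in\mathcal N,\ n\ge0,\ 0\le y\le(Px_F)\big\}.
\]
This is a closed convex cone with bounded fibers, and it satisfies (S).

Consider the face $\{y_1=0\}$ of the fiber over $D\in\mathcal E$. It is empty if $n_F(D)>0$. Otherwise it is the union of the intervals
\[
\Big[\,n_G,\ (Dx_F)-\sum_{H\ne F,G}n_H(x_Hx_F)\Big]
\]
over all $n\ge 0$ with $n_F=0$ and $D-x(n)\in\mathcal N$. The interval for $n(D)$ contains all the others. In both cases the face has length $(P(D)x_F)$, by \eqref{eq:orth}.

The $s\ge0$ with $D-sx_F\in\mathcal E$ form an interval $[0,\mu]$. Write $D-sx_F=P_s+Z_s$ for the decomposition of Step 2. The coordinates of $n(D-sx_F)$ are convex and lower semicontinuous in $s$. Hence they are continuous on $[0,\mu]$ and locally Lipschitz on $(0,\mu)$. By \eqref{eq:orth},
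\begin{align*}
(P_s^2)-(P_t^2)&=(t-s)\big((P_s+P_t)x_F\big)+(P_sZ_t)-(P_tZ_s),\\
(P_sZ_t)+(P_tZ_s)&=\big((P_s-P_t)(Z_t-Z_s)\big)=O\big((t-s)^2\big).
\end{align*}
Both terms on the left of the second line are nonnegative, so $\frac{d}{ds}(P_s^2)=-2(P_sx_F)$. Step 1 and the maximality of $\mu$ give $(P_\mu^2)=0$. We conclude that
\[
2\Vol\Delta_F(D)=2\int_0^\mu(P_sx_F)\,ds=(P(D)^2).
\]
This does not depend on $F$, and it equals $(D^2)$ for nef $D$. The fibers over $D\notin\mathcal E$ are empty.
\end{proof}

\section{Estimates in a Newton--Okounkov system}

In this section $M$ has rank $d+1\ge3$ and carries a Newton--Okounkov system. Define the \textbf{restricted volume}
\[
g_F(D):=(d-1)!\,\Vol_{d-1}\big(\Delta_F(D)\cap\{y_1=0\}\big).
\]
The axioms prescribe volumes only on the ample cone. We obtain information outside it in three steps.
\begin{enumerate}
\item Brunn--Minkowski bounds $g_F$ from above everywhere (Lemma \ref{lem:tangent}).
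\item Integrating this bound gives a lower bound for $\vol$ (Proposition \ref{prop:lower}).
\item The same bound forces a divisor of positive volume to vanish along certain flats (Proposition \ref{prop:forced}).
\end{enumerate}

\begin{lem}\label{lem:tangent}
Let $D$ be a divisor and let $N$ be a nef divisor.
\begin{enumerate}
\item[(a)] $\vol(D)-\vol(D-tx_F)=d\int_0^tg_F(D-sx_F)\,ds$ for $t\ge0$.
\item[(b)] The function $\vol$ is upper semicontinuous. In particular $\vol(N)\ge(N^d)$.
\item[(c)] If $\vol(D)>0$, then $(DN^{d-1})\ge0$.
\item[(d)] If $g_F(D)>0$, then $(DN^{d-2}x_F)\ge0$ and
\[
g_F(D)\,(N^{d-1}x_F)^{d-2}\le(DN^{d-2}x_F)^{d-1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from (S) and Fubini's theorem. A closed convex cone with bounded fibers projects properly to $A^1(M)$, which gives (b).

For (c) and (d) we may assume that $N$ is ample, by continuity. In (c), the set $\Delta_F(N+\epsilon D)$ contains a translate of $\Delta_F(N)$. So $((N+\epsilon D)^d)\ge(N^d)$ for small $\epsilon>0$, and we differentiate.

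For (d), let $\mathcal C$ be the convex cone of divisors $D$ for which $\Delta_F(D)$ meets $\{y_1=0\}$. By Brunn--Minkowski, $g_F^{1/(d-1)}$ is concave and homogeneous of degree one on $\mathcal C$. By (a) and (V),
\[
\int_0^tg_F(N-sx_F)\,ds=\int_0^t\big((N-sx_F)^{d-1}x_F\big)\,ds>0
\]
for ample $N$ and small $t>0$. Thus $\mathcal C$ is dense in the ample cone, and being convex it contains that cone. So $g_F$ is continuous there, and $g_F(N)=(N^{d-1}x_F)$. For $D\in\mathcal C$ we now differentiate
\[
g_F(N+\epsilon D)^{1/(d-1)}\ge g_F(N)^{1/(d-1)}+\epsilon\, g_F(D)^{1/(d-1)}
\]
at $\epsilon=0$. This gives both assertions.
\end{proof}

\begin{prop}\label{prop:lower}
Let $A,B,T$ be nef, and put $N_s=(1-s)B+T$. Suppose that $(B-A)N_s^{d-2}=0$ in $A^{d-1}(M)$ for all $s$. Then
\[
\vol(B+T-tA)\ge(N_t^d)\qquad\text{for }0\le t<1.
\]
\end{prop}

\begin{proof}
Write $A=\sum a_Fx_F$ with $a_F\ge0$, and put $S=B-A$. Fix an ample $L$ and a number $0<\epsilon<1$. For $0\le s\le t$ set
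\[
L_s=N_s+\epsilon L,\qquad D_s=B+T+\epsilon L-sA=L_s+sS .
\]
By Lemma \ref{lem:tangent}(d), every divisor $D$ satisfies
\[
g_F(D)\le u_F(s,D):=\frac{(DL_s^{d-2}x_F)_+^{d-1}}{(L_s^{d-1}x_F)^{d-2}} ,
\]
and $u_F$ is continuous. Approximate the segment from $D_0$ to $D_t$ by staircase paths whose steps subtract small multiples of one $x_F$ at a time. Applying Lemma \ref{lem:tangent}(a) to each step and passing to the limit, we get
\begin{equation}\label{eq:stair}
\vol(D_t)\ge\vol(D_0)-d\int_0^t\sum_Fa_F\,u_F(s,D_s)\,ds .
\end{equation}

Put $n_F=(L_s^{d-1}x_F)>0$ and $e_F=(SL_s^{d-2}x_F)$. The hypothesis gives $e_F=O(\epsilon)$, uniformly in $s$. Since $A$ and $L_s-(1-s)B$ are nef, we also have $e_F\le n_F/(1-t)$. Hence
\[
u_F(s,D_s)=n_F\,(1+se_F/n_F)_+^{d-1}\le n_F+O(|e_F|)=(N_s^{d-1}x_F)+O(\epsilon),
\]
with constants independent of $s$ and $\epsilon$. The integrand in \eqref{eq:stair} is therefore at most $(N_s^{d-1}A)+O(\epsilon)$, and $(N_s^{d-1}A)=(N_s^{d-1}B)$ by hypothesis. As $\frac{d}{ds}(N_s^d)=-d\,(N_s^{d-1}B)$, we obtain $\vol(D_t)\ge(N_t^d)-O(\epsilon)$. Let $\epsilon\to0$ and use upper semicontinuity.
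\end{proof}

\begin{prop}\label{prop:forced}
If $\vol(D)>0$, then there are $s_F\ge0$ such that $D'=D-\sum s_Fx_F$ satisfies
\[
(D'N^{d-2}x_F)\ge0\quad\text{for every }F\text{ and every nef }N.
\]
\end{prop}

\begin{proof}
Consider the vectors $s\ge0$ with $\vol(D-\sum s_Fx_F)\ge\vol(D)$. They form a closed set by Lemma \ref{lem:tangent}(b). The set is bounded by Lemma \ref{lem:tangent}(c), applied with an ample $N$. Choose an element that maximizes $\sum s_F$.

Suppose that $(D'N^{d-2}x_F)<0$. Then the same holds for $D'-tx_F$ with small $t$, so $g_F(D'-tx_F)=0$ by Lemma \ref{lem:tangent}(d). By Lemma \ref{lem:tangent}(a) we can increase $s_F$ without changing the volume, a contradiction.
\end{proof}

\begin{rem}\label{rem:weak}
The proofs above hold for a weak system, provided that $N,B,T$ are submodular and the ample divisors are taken in the interior of the submodular cone.
\end{rem}

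\section{The V\'amos matroid}

The V\'amos matroid $V_8$ has rank four on $E_0=\ell_1\sqcup\ell_2\sqcup\ell_3\sqcup\ell_4$, where each $\ell_i$ has two elements. Every subset of size four is a basis, except for the five sets $\ell_{ij}=\ell_i\cup\ell_j$ with $\{i,j\}\ne\{3,4\}$. In the language of arrangements, $\ell_1,\dots,\ell_4$ are lines, and five of their six pairs meet in distinct points.

In a projective space, the triangle $\ell_1,\ell_2,\ell_3$ would span a plane. That plane would contain $\ell_4$, so $\ell_3$ and $\ell_4$ would meet. We show that convex geometry detects this plane, although the matroid does not contain it.

Let $M$ be any matroid with $M|E_0=V_8$. Write $h_i$, $h_{ij}$ and $h_0$ for the divisors $h_I$ with $I=\ell_i$, $\ell_{ij}$ and $E_0$. Define
\[
B=h_1+h_2+h_3,\qquad A=h_{12}+h_{13}+h_{23}-h_0,\qquad Q=h_3+h_{14}+h_{24}-h_0 .
\]
The difference $B-A$ is the class that the missing plane would have.

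\begin{lem}\label{lem:classes}
The divisors $A$ and $B$ are submodular, $Q$ is nef, and $(B-A)B=0$ in $A^2(M)$.
\end{lem}

\begin{proof}
The claim for $B$ is clear. A flat contains $E_0$ exactly when it contains $\ell_1\cup\ell_2\cup\ell_3$. So $A$ is the divisor of the supermodular function $I\mapsto(|\{i\le3:\ell_i\subseteq I\}|-1)_+$.

It suffices to prove that $Q$ is nef on $V_8$. There $Q=D(m)$, where $m(E_0)=2$, the value on a proper flat is $1$ if it contains $\ell_3$ or equals $\ell_{14}$ or $\ell_{24}$, and all other values are $0$. We check Definition \ref{def:nef} on each interval $[F,G]$.
\begin{itemize}
\item If $G\ne E_0$, then $m$ agrees on the interval with one of the supermodular functions $[\ell_3\subseteq\cdot\,]$ and $[G\subseteq\cdot\,]$.
\item If $G=E_0$ and $F\not\subseteq\ell_4$, then $F$ lies in at most one of $\ell_{14}$ and $\ell_{24}$. So $m$ agrees on the interval with $[\ell_3\subseteq\cdot\,]+[\ell_{i4}\subseteq\cdot\,]$ for some $i\in\{1,2\}$.
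\item If $G=E_0$ and $F\subsetneq\ell_4$, put weight $1$ on one element of $\ell_3$ and on one element of $\ell_4\setminus F$.
\item If $G=E_0$ and $F=\ell_4$, put weight $1$ on one element of $\ell_1$ and on one element of $\ell_2$. This works because no proper flat contains $\ell_3\cup\ell_4$.
\end{itemize}

For the last claim, we first show that
\begin{equation}\label{eq:cover}
h_Ih_{I'}=h_Ih_{I\cup I'}\quad\text{whenever }\rk(I\cup I')=\rk(I')+1 .
\end{equation}
For every set $K$ we have $\rk(I'\cup K)\ge\rk(I\cup I'\cup K)-1$. So by Proposition \ref{prop:DHR}, the two sides have the same degree against every product of $d-2$ divisors $h_{I_j}$. Poincar\'e duality gives \eqref{eq:cover}. In the same way, $h_I^2=0$ when $\rk I=2$.

Now write $B-A=h_1+(h_2-h_{12})+(h_3-h_{13})-(h_{23}-h_0)$. Multiplication by $h_1$ kills each of the four terms. By symmetry, $h_2$ and $h_3$ also kill $B-A$.
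\end{proof}

On $V_8$ itself, Proposition \ref{prop:DHR} says that a product of three of the divisors $h_i,h_{ij},h_0$ has degree $1$, with two exceptions. The degree is $0$ if some $h_i$ is repeated, or if all three sets lie in one $\ell_{ij}$. Expanding gives the following degrees.
\begin{equation}\label{eq:table}
\begin{array}{c|ccc|c|cc}
 & h_1&h_2&h_3& h_{12},\,h_{13},\,h_{23},\,h_0& B&A\\ \hline
Q^2&2&2&1&3&5&6\\
h_4Q&1&1&1&2&3&4
\end{array}
\end{equation}
Also $(B^3)=6(h_1h_2h_3)=6$. Lemma \ref{lem:classes} then gives $(B^2A)=(BA^2)=6$.

We first treat a single family of bodies.

\begin{thm}\label{thm:single}
The nef divisors $A,B,Q$ on $V_8$ satisfy
\[
(B^3)=(B^2A)=(BA^2)=6,\qquad (BQ^2)=5,\qquad (AQ^2)=6 .
\]
There is no family of nonempty compact convex sets $\Delta(N)\subset\RR_{\ge0}\times\RR^2$, indexed by the nef divisors on $V_8$, such that for all nef $N,N'$ and all $s\ge0$:
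\begin{enumerate}
\item[(i)] $\Delta(N)+s\Delta(N')\subseteq\Delta(N+sN')$;
\item[(ii)] $6\Vol\Delta(N)=(N^3)$;
\item[(iii)] $\Delta(N+sA)\cap\{y_1\ge s\}=\Delta(N)+se_1$.
\end{enumerate}
\end{thm}

\begin{proof}
The numbers were computed above. Suppose that such a family exists, and let $\phi_N(s)$ be twice the area of the slice of $\Delta(N)$ at height $y_1=s$. For ample $N$ and small $t$, conditions (ii) and (iii) give $3\int_0^t\phi_N=(N^3)-((N-tA)^3)$. The area of a slice of a convex body is continuous on the closed interval of its heights, so $\phi_N(0)=(N^2A)>0$.

Let $\Sigma$ be a nonempty slice of $\Delta(B)$, at height $s$. For ample $N$ and small $\epsilon>0$, the divisor $N'=N+\epsilon(B-sA)$ is ample. By (i) and (iii),
\[
\Delta(N')\supseteq\Delta(N)+\epsilon(\Sigma-se_1).
\]
Compare the volumes of the two sides, and apply Brunn--Minkowski to their faces at height $0$. Differentiating at $\epsilon=0$ gives
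\[
\big((B-sA)N^2\big)\ge0\qquad\text{and}\qquad \sqrt{\phi_B(s)}\le\frac{\big((B-sA)NA\big)}{\sqrt{(N^2A)}} .
\]
Letting $N\to Q$ in the first inequality gives $s\le5/6$. Letting $N\to B$ in the second gives $\phi_B(s)\le6(1-s)^2$. Therefore
\[
6=6\Vol\Delta(B)\le18\int_0^{5/6}(1-s)^2\,ds=6-\frac1{36},
\]
a contradiction.
\end{proof}

We now turn to flags of flats, in any rank.

\begin{thm}\label{thm:vamos}
A matroid that has $V_8$ as a restriction has no Newton--Okounkov system, and not even a weak one.
\end{thm}

\begin{proof}
Suppose that $M$ has rank $d+1$, that $M|E_0=V_8$, and that $M$ carries a weak system. We use \S4 together with Remark \ref{rem:weak}.

Choose $f_1,\dots,f_{d-3}$ that extend a basis of $E_0$ to a basis of $M$, and fix $e\in E_0$. Put
\[
\eta_j=h_{\{e,f_j\}},\qquad T=\sum_j\eta_j,\qquad \eta=\prod_j\eta_j .
\]
Then $\eta_j^2=0$. By Proposition \ref{prop:DHR}, for $I_1,I_2,I_3\subseteq E_0$ the degree $(h_{I_1}h_{I_2}h_{I_3}\eta)$ on $M$ equals $(h_{I_1}h_{I_2}h_{I_3})$ on $V_8$.

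Let $N_s=(1-s)B+T$. Since $T^{d-2}=0$, the class $N_s^{d-2}$ is a multiple of $B$, so $(B-A)N_s^{d-2}=0$ by Lemma \ref{lem:classes}. Proposition \ref{prop:lower} shows that $D_t=B+T-tA$ satisfies
\begin{equation}\label{eq:big}
\vol(D_t)\ge(N_t^d)=d!\,(1-t)^3>0\qquad\text{for }0\le t<1 .
\end{equation}

Next let $\gamma=h_4Q\eta$. We claim that $(D\gamma)\ge0$ whenever $\vol(D)>0$. Take $D'=D-\sum s_Fx_F$ as in Proposition \ref{prop:forced}, and apply it with the submodular divisor $N=h_4+T$. Here $N^{d-2}=(d-2)!\,h_4\eta$, so $(D'h_4\eta\, x_F)\ge0$ for every $F$. As $Q$ is effective, $(D'\gamma)\ge0$. Moreover $(x_F\gamma)\ge0$ for every $F$, because $\gamma$ is a product of nef divisors. This proves the claim.

Finally, $T\gamma=0$, so \eqref{eq:table} gives $(D_t\gamma)=3-4t$. For $3/4<t<1$ this contradicts \eqref{eq:big} and the claim.
\end{proof}

\section{Joints}

In this section $M$ is a simple matroid of rank four. We call its flats of rank two \textbf{lines} and its flats of rank three \textbf{points}.

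\begin{defn}\label{def:joint}
A point $p$ is a \textbf{joint} of a set $\mathcal L$ of lines if there are distinct $x,y,z\in\mathcal L$, contained in the flat $p$, with $x\cap y\not\subseteq z$.
\end{defn}

The condition says that some plane of the arrangement passes through the lines $x$ and $y$ but not through $z$. Every configuration of lines and joints in $\PP^3$ is of this form once enough planes are included in the arrangement.

\begin{thm}\label{thm:joints}
If $M$ has a Newton--Okounkov system, then any $L$ lines of $M$ have at most $L^{3/2}$ joints.
\end{thm}

\begin{proof}
Let $\mathcal J$ be the set of joints of $\mathcal L$, and put $J=|\mathcal J|$ and $L=|\mathcal L|$. We may assume $J>0$. For each $p\in\mathcal J$ fix lines $x,y,z$ as in Definition \ref{def:joint}, and put
\[
N_p=h_x+h_y+h_z-h_p .
\]
No element lies in all three lines, since $x\cap y$ is a single element outside $z$.

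We claim that $N_p$ is nef. It suffices to check this on $M|p$. There its function is $2$ on $p$, is $1$ on $x,y,z$, and is $0$ elsewhere. For the interval $[\emptyset,p]$, put weight $1$ on the element of $x\cap y$ and on one element of $z$. For the interval between an element $i$ and $p$, use that at most two of $x,y,z$ contain $i$, and that they are otherwise disjoint. The remaining intervals are immediate.

For any line $\ell$ and any point $p\supset\ell$, Propositions \ref{prop:DHR} and \ref{prop:split} give
\begin{align}
(D(m)\,h_p\,x_p)&=m(p)-\sum_{i\in p}m(i),\label{eq:j1}\\
(D(m)\,h_\ell\, x_p)&=m(p)-m(\ell)-\sum_{i\in p\setminus\ell}m(i),\label{eq:j2}\\
(D(m)\,h_\ell\, x_\ell)&=m(E)-m(\ell)-\sum_{p'\supset\ell}\big(m(p')-m(\ell)\big),\label{eq:j3}
\end{align}
where $p'$ runs over points. The first two are checked on the functions $m=[I\subseteq\cdot\,]$, which span. The third is the degree of a divisor on the rank two matroid $M/\ell$.

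Start from $\alpha$ and subtract $tx_p$ for one $p\in\mathcal J$ at a time. Along the way $m$ vanishes on single elements. So \eqref{eq:j1} and Lemma \ref{lem:tangent}(d), with $N=h_p$, give $g_p(D(m))\le m(p)^2$. Since $\vol(\alpha)\ge(\alpha^3)=1$, Lemma \ref{lem:tangent}(a) yields
\[
\vol\Big(\alpha-t\sum_{p\in\mathcal J}x_p\Big)\ge1-Jt^3 .
\]

Let $0<t<J^{-1/3}$ and apply Proposition \ref{prop:forced}. We obtain $D'=D(m)$ with $m\ge0$, with $m(E)=1$, and with $m(p)\ge t$ for $p\in\mathcal J$, for which \eqref{eq:j2}, \eqref{eq:j3} and $(D'N_px_p)$ are all nonnegative. Hence:
\begin{itemize}
\item $m(p)\ge m(\ell)$ whenever $\ell\subset p$;
\item $\sum_{p\supset\ell}(m(p)-m(\ell))\le1$ for every line $\ell$;
\item $2m(p)\ge m(x)+m(y)+m(z)$ at every joint.
\end{itemize}
For the third, expand $(D'N_px_p)$ by \eqref{eq:j1} and \eqref{eq:j2}. Each $m(i)$ appears with a nonpositive coefficient, because $i$ lies in at most two of the three lines.

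Sum the second inequality over $\ell\in\mathcal L$. By the first we may keep only the terms where $p$ is a joint and $\ell$ is one of its three chosen lines. By the third,
\[
Jt\le\sum_{p\in\mathcal J}m(p)\le\sum_{p\in\mathcal J}\big(3m(p)-m(x)-m(y)-m(z)\big)\le L .
\]
Letting $t\to J^{-1/3}$ gives $J\le L^{3/2}$.
\end{proof}

\begin{thm}\label{thm:manyjoints}
For every $\epsilon>0$ and all large $L$, there is a simple matroid of rank four in which $L$ lines have at least $L^{2-\epsilon}$ joints.
\end{thm}

\begin{proof}
By the construction of Ruzsa and Szemer\'edi \cite{RS78}, there is a tripartite graph on $L$ vertices, with parts $X,Y,Z$, that has at least $L^{2-\epsilon}$ triangles and in which every edge lies in exactly one triangle.

Let $E$ consist of the edges between $X$ and $Y$, together with two new elements $v',v''$ for each vertex $v$. Let $\ell_v$ consist of $v'$, $v''$ and the edges in $E$ at $v$. For a triangle $\tau=xyz$, put $p_\tau=\ell_x\cup\ell_y\cup\ell_z$.

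The lines are the sets $\ell_v$ and the pairs contained in no $\ell_v$. Any two elements lie in a unique line. The points are of three kinds:
\begin{enumerate}
\item the sets $p_\tau$;
\item the sets $\ell_v\cup\{f\}$ with $f\notin\ell_v$ that are contained in no $p_\tau$;
\item the triples contained in no set of the first two kinds.
\end{enumerate}
Every triple lies in a point. So the flat axioms follow once we check that each point contains the line through any two of its elements, and that two distinct points meet in a subset of a line.

For the first property, if $w\notin\tau$ then $\ell_w\cap p_\tau$ has at most one element. If $f\in\ell_w$ and $\ell_w$ meets $\ell_v$, with $w\neq v$, then $vw$ lies in a triangle $\tau$ and $\ell_v\cup\{f\}\subseteq p_\tau$. This handles the second kind. A triple of the third kind has no two elements in any $\ell_v$.

For the second property, consider distinct triangles $\tau=xyz$ and $\bar\tau=\bar x\bar y\bar z$. If they are disjoint, then $p_\tau\cap p_{\bar\tau}$ has at most the two elements $x\bar y$ and $\bar xy$. If they share a vertex $v$, then the intersection is $\ell_v$, because any further common element would be an edge closing a second triangle on an edge of $\tau$. Next, a point that shares three non-collinear elements with a point $\ell_v\cup\{f\}$ of the second kind contains it, by the first property, and hence equals it. A point of the third kind lies in no other point by definition.

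We obtain a simple matroid of rank four. Each $p_\tau$ is a joint of the $L$ lines $\ell_v$, since $\ell_x\cap\ell_y=\{xy\}$ is not contained in $\ell_z$.
\end{proof}

\begin{rem}
Suppose that the upper bound for $g_F$ in Lemma \ref{lem:tangent}(d) is weakened by a constant factor $K$. The proof of Theorem \ref{thm:joints} then gives $\vol(\alpha-t\sum x_p)\ge1-KJt^3$, and hence $J\le\sqrt K\,L^{3/2}$. By Theorem \ref{thm:manyjoints}, no constant $K$ works for all matroids of rank four.
\end{rem}

\end{document}
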